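\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide,bbm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\xctint}{I}
\DeclareMathOperator{\numint}{Q}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title[Hyperuniformity of QMC designs]
{Hyperuniform point sets on the sphere: a short proof for QMC designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Brauchart, Grabner, and Kusner proved that QMC design sequences for
  $\mathbb{H}^s(\Sd)$ with $s\geq\frac{d+1}2$ are hyperuniform for large caps,
  small caps, and caps at threshold order. A short and self-contained proof is
  given. It uses one contour integral and the closed form of the Poisson
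  kernel, and it needs no estimates for heat kernels or orthogonal polynomials.
  The same argument applies directly to spherical designs of optimal growth
  order.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Following Torquato and Stillinger \cite{TS}, an infinite configuration in
$\mathbb{R}^d$ is called hyperuniform if the variance of the number of its
points in a large ball grows more slowly than the volume of the ball.
Brauchart, Grabner, and Kusner \cite{BGK} transferred this notion to sequences
of finite subsets of the sphere $\Sd$, where three regimes arise according to
the size of the test caps. Their main result \cite[Thm.~4]{BGK} is that point
sets which integrate the functions of a Sobolev space $\mathbb{H}^s(\Sd)$,
$s\geq\frac{d+1}2$, with an error of optimal order are hyperuniform in all
three regimes.

The proof in \cite{BGK} expands the variance in spherical harmonics and then
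relies on two substantial results from elsewhere. The first is a uniform
estimate for Gegenbauer polynomials, which bounds the variance by a worst-case
error in $\mathbb{H}^{\frac{d+1}2}(\Sd)$. The second is the theorem that
optimal order of integration passes from one Sobolev space to those of lower
smoothness \cite[Thm.~4]{BSSW}. It goes back to Brandolini et al.\
\cite[Thm.~3.1]{BCC}, whose proof depends on Gaussian estimates for the heat
kernel. For spherical designs a third result is needed, the cubature error
bound of \cite{BH}. The same scheme has been used on flat tori \cite{Step}, and
its first step on projective spaces \cite{BG}. A related passage from smooth
test functions to balls, for random configurations in flat space, is studied in
\cite{LR}.

The proof given here uses none of these three results. Its main simplification
is to encode the point set by the sum of the \emph{Poisson kernel} over all
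pairs of points. The Sobolev errors are exactly the moments of this function of
one variable, once its constant term is removed, and the one property required
of it can be read off from the formula for the kernel
(Lemma~\ref{lem:harnack}). The passage from $s$ to $\frac{d+1}2$ then takes
three lines, and spherical designs take a few more. The coefficients of a cap
are estimated by integrating the single harmonic $(y_1+iy_2)^n$ and moving a
contour (Lemma~\ref{lem:cap}).

Several ingredients are borrowed. The expansion of the variance, and the
deduction of the three regimes from a single bound, are taken from \cite{BGK}.
Splitting a kernel integral at the critical scale is the idea of \cite{BCC},
and Lemma~\ref{lem:harnack} is a form of Harnack's inequality. The estimate in
Lemma~\ref{lem:cap} is classical up to its constant. The integral in its proof
is Laplace's integral for Gegenbauer polynomials, and the change of contour is
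the one that leads to Stieltjes' representation of the Legendre polynomials
(see \cite{Sti}, \cite[\S4.8]{Sz}, and \cite{MT} for a similar use of that
representation).

\section{Hyperuniformity on the sphere}\label{sec:sphere}
Let $d\geq2$ and let $\sigma$ be the surface measure on
$\Sd\subset\mathbb{R}^{d+1}$, normalised to total mass~$1$. We consider
sequences $(X_N)_{N\in A}$ of sets $X_N=\{\bx_1,\ldots,\bx_N\}\subset\Sd$,
where $A\subseteq\mathbb{N}$ is infinite; limits in $N$ are taken along $A$.
For $0<\phi<\pi$ we write
\begin{equation*}
  C(\bx,\phi)=\{\by\in\Sd\mid\langle\bx,\by\rangle>\cos\phi\}.
\end{equation*}
The measure $\sigma_\phi$ of this cap does not depend on $\bx$, and
$\sigma_\phi\asymp\phi^d$ as $\phi\to0$. The following two definitions are
those of \cite{BGK}.

\begin{definition}[Number variance]
  For $0<\phi<\pi$ put
  \begin{equation*}
    V(X_N,\phi)=\int_{\Sd}
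    \bigl(\#(X_N\cap C(\bx,\phi))-N\sigma_\phi\bigr)^2\,\dd\sigma(\bx).
  \end{equation*}
\end{definition}

\begin{definition}[Hyperuniformity]
  The sequence $(X_N)_{N\in A}$ is
  \begin{itemize}
  \item \textbf{hyperuniform for large caps} if $V(X_N,\phi)=o(N)$ for each
    fixed $\phi\in(0,\frac\pi2)$;
  \item \textbf{hyperuniform for small caps} if
    $V(X_N,\phi_N)=o(N\sigma_{\phi_N})$ whenever $\phi_N\to0$ and
    $N\sigma_{\phi_N}\to\infty$;
  \item \textbf{hyperuniform for caps at threshold order} if
    \begin{equation*}
      \limsup_{N\to\infty}V(X_N,tN^{-\frac1d})=\mathcal{O}(t^{d-1})
      \quad\text{as }t\to\infty.
    \end{equation*}
  \end{itemize}
\end{definition}

Let $(Y_{n,k})$ be a real orthonormal basis of $L^2(\sigma)$ in which $Y_{n,k}$
is a spherical harmonic of degree $n$. We use two textbook facts (see
\cite[Chs.~1 and~2]{DX}). By the Funk--Hecke formula there are real numbers
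$a_n(\phi)$ such that
\begin{equation}\label{eq:funk}
  \int_{C(\bx,\phi)}Y\,\dd\sigma=a_n(\phi)Y(\bx)
\end{equation}
for all $\bx\in\Sd$ and all spherical harmonics $Y$ of degree $n$. For
$0\leq r<1$ and $\bx,\by\in\Sd$ the Poisson kernel has the absolutely
convergent expansion
\begin{equation}\label{eq:poisson}
  p_r(\bx,\by):=\frac{1-r^2}{|r\bx-\by|^{d+1}}
  =\sum_{n=0}^\infty r^n\sum_kY_{n,k}(\bx)Y_{n,k}(\by).
\end{equation}

The point set enters only through the squared Weyl sums
\begin{equation*}
  W_n=\sum_k\Bigl(\frac1N\sum_{j=1}^NY_{n,k}(\bx_j)\Bigr)^2\geq0,
  \qquad W_0=1.
\end{equation*}
As a function of $\bx$, the count
$\#(X_N\cap C(\bx,\phi))=\sum_j\mathbbm{1}_{C(\bx_j,\phi)}(\bx)$ has mean
$N\sigma_\phi$. By \eqref{eq:funk} its coefficient with respect to $Y_{n,k}$ is
$a_n(\phi)\sum_jY_{n,k}(\bx_j)$. Parseval's identity therefore gives
\begin{equation}\label{eq:parseval}
  V(X_N,\phi)=N^2\sum_{n=1}^\infty a_n(\phi)^2W_n.
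\end{equation}

\subsection{The coefficients of a cap}
\begin{lemma}\label{lem:cap}
  For $n\geq1$ and $0<\phi<\pi$,
  \begin{equation*}
    |a_n(\phi)|\leq(d-1)!\,(\sin\phi)^d
    \min\bigl(1,(n\sin\phi)^{-\frac{d+1}2}\bigr).
  \end{equation*}
\end{lemma}
\begin{proof}
  Put $\lambda=\frac{d-1}2$ and $z=y_1+iy_2$, and apply \eqref{eq:funk} to the
  harmonic $z^n$ at $\bx=(1,0,\ldots,0)$. On the sphere, $z^n$ is the normal
  component of the divergence-free field $z^{n-1}(1,i,0,\ldots,0)$. Its surface
  integral over the cap thus equals the integral of $z^{n-1}$ over the flat
  base $\{y_1=\cos\phi,\ |\by|\leq1\}$. The slice $y_2=\xi$ of the base is a
  $(d-1)$-dimensional ball of radius $(\sin^2\phi-\xi^2)^{1/2}$, and the area
  of $\Sd$ is $2\pi$ times the volume of the unit ball of $\mathbb{R}^{d-1}$.
  Hence
  \begin{equation}\label{eq:chord}
    a_n(\phi)=\frac1{2\pi}\int_{-\sin\phi}^{\sin\phi}
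    (\cos\phi+i\xi)^{n-1}(\sin^2\phi-\xi^2)^\lambda\,\dd\xi
    =\frac1{2\pi i}\int_{e^{-i\phi}}^{e^{i\phi}}z^{n-1}q(z)^\lambda\,\dd z,
  \end{equation}
  where $q(z)=(1-e^{i\phi}z)(1-e^{-i\phi}z)$ and the path is the chord. The
  first integral shows that $|a_n(\phi)|\leq\frac1\pi(\sin\phi)^d$, which
  settles the case $n\sin\phi\leq1$.

  Now let $n\sin\phi\geq1$. Both factors of $q$ have positive real part in the
  open unit disc, so the principal power $q^\lambda$ is holomorphic there; it
  tends to $0$ at $e^{\pm i\phi}$. By Cauchy's theorem we may replace the chord
  by the two radii $z=e^{-v\pm i\phi}$, $0\leq v<\infty$. On these,
  \begin{equation*}
    |q(z)|=(1-e^{-v})\,|1-e^{-v\pm2i\phi}|\leq v(v+2\sin\phi)
    \leq\frac{\sin\phi}n\,(nv+1)^2.
  \end{equation*}
  Consequently
  \begin{equation*}
    |a_n(\phi)|\leq\frac1\pi\Bigl(\frac{\sin\phi}n\Bigr)^{\lambda}
    \int_0^\infty e^{-nv}(nv+1)^{d-1}\,\dd v
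    \leq\frac e\pi\,(d-1)!\,\frac{(\sin\phi)^\lambda}{n^{\lambda+1}}.\qedhere
  \end{equation*}
\end{proof}

\subsection{Uniform distribution}
For completeness we include the other assertion of \cite{BGK}, with a condensed
form of the argument given there. It is not used below. By Weyl's criterion
(see \cite{KN}), $(X_N)_{N\in A}$ is uniformly distributed exactly when
$W_n\to0$ for each $n\geq1$.

\begin{theorem}[{\cite[Thms.~1--3]{BGK}}]
  Hyperuniformity in any one of the three regimes implies uniform distribution.
  Hyperuniformity for large caps even implies $NW_n\to0$ for each $n\geq1$.
\end{theorem}
\begin{proof}
  Fix $n\geq1$. By \eqref{eq:funk} and continuity, $a_n(\phi)/\sigma_\phi\to1$
  as $\phi\to0$. So \eqref{eq:parseval} gives
  $W_n\leq4V(X_N,\phi)/(N\sigma_\phi)^2$ for all $\phi$ below a bound that
  depends only on $n$ and $d$. For large caps, a fixed small $\phi$ yields
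  $W_n=o(N^{-1})$. For small caps, $\phi=N^{-\frac1{2d}}$ yields
  $W_n=o(N^{-\frac12})$. At threshold order, $\phi=tN^{-\frac1d}$ yields
  $\limsup_NW_n=\mathcal{O}(t^{-d-1})$, and we let $t\to\infty$.
\end{proof}

\section{Hyperuniformity of QMC design sequences}\label{sec:QMC}
For $s>\frac d2$ the Sobolev space $\mathbb{H}^s(\Sd)$ consists of the
continuous functions $f$ for which
\begin{equation*}
  \|f\|_{\mathbb{H}^s}^2=\sum_{n=0}^\infty\max(1,n)^{2s}
  \sum_k\langle f,Y_{n,k}\rangle_{L^2(\sigma)}^2
\end{equation*}
is finite. Write $\xctint(f)=\int_{\Sd}f\,\dd\sigma$ and
$\numint[X_N](f)=\frac1N\sum_jf(\bx_j)$. As in \cite{BSSW}, we call
$(X_N)_{N\in A}$ a \emph{QMC design sequence} for $\mathbb{H}^s(\Sd)$ if there
is a constant $c$ such that
\begin{equation}\label{eq:qmc}
  \bigl|\numint[X_N](f)-\xctint(f)\bigr|\leq cN^{-\frac sd}\|f\|_{\mathbb{H}^s}
  \quad\text{for all }N\in A\text{ and }f\in\mathbb{H}^s(\Sd).
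\end{equation}
Passing to any of the equivalent norms admitted in \cite{BGK} only changes $c$.
From now on, the constants implied by $\ll$ depend at most on $d$, $s$, and $c$.

\begin{theorem}[{\cite[Thm.~4]{BGK}}]\label{thm:main}
  Let $s\geq\frac{d+1}2$ and let $(X_N)_{N\in A}$ be a QMC design sequence for
  $\mathbb{H}^s(\Sd)$. Then
  \begin{equation}\label{eq:main}
    V(X_N,\phi)\ll\bigl(N(\sin\phi)^d\bigr)^{1-\frac1d}
    \quad\text{for all }N\in A\text{ and }0<\phi<\pi,
  \end{equation}
  and the sequence is hyperuniform in all three regimes.
\end{theorem}

A set $X_N$ is a \emph{spherical $T$-design} if $W_1=\cdots=W_T=0$. For these
sets the proof gives the following result without an appeal to \eqref{eq:qmc}.

\begin{corollary}[{\cite[Cor.~2]{BGK}}]\label{cor:designs}
  Let $c>0$. If each $X_N$ is a spherical $T$-design for some
  $T\geq cN^{\frac1d}$, then \eqref{eq:main} holds and $(X_N)_{N\in A}$ is
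  hyperuniform in all three regimes.
\end{corollary}

Both proofs are carried out on the function
\begin{equation}\label{eq:u}
  u(v):=\sum_{n=1}^\infty W_ne^{-nv}
  =\frac1{N^2}\sum_{i,j=1}^Np_{e^{-v}}(\bx_i,\bx_j)-1,\qquad v>0,
\end{equation}
where the second expression comes from \eqref{eq:poisson}. This function is
finite, non-negative, and non-increasing. Termwise integration gives
\begin{equation}\label{eq:moments}
  \int_0^\infty v^{\alpha-1}u(v)\,\dd v
  =\Gamma(\alpha)\sum_{n=1}^\infty n^{-\alpha}W_n,\qquad\alpha>0.
\end{equation}
In particular, \eqref{eq:parseval} and Lemma~\ref{lem:cap} show that
\begin{equation}\label{eq:V-u}
  V(X_N,\phi)\ll N^2(\sin\phi)^{d-1}\int_0^\infty v^du(v)\,\dd v.
\end{equation}

\begin{lemma}\label{lem:harnack}
  For every set $X_N$ and $0<v\leq h$,
  \begin{equation*}
    1+u(v)\leq2\Bigl(\frac hv\Bigr)^d\bigl(1+u(h)\bigr).
  \end{equation*}
\end{lemma}
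\begin{proof}
  Since $|r\bx-\by|^2=(1-r)^2+r|\bx-\by|^2$, the quantity
  \begin{equation*}
    \frac{(1-r)^d}{1+r}\,p_r(\bx,\by)
    =\Bigl(1+\frac{r}{(1-r)^2}|\bx-\by|^2\Bigr)^{-\frac{d+1}2}
  \end{equation*}
  is non-increasing in $r$. As $(1-e^{-h})/(1-e^{-v})\leq h/v$, it follows that
  $p_{e^{-v}}\leq2(h/v)^dp_{e^{-h}}$ pointwise. Now sum over all pairs of
  points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $h=N^{-\frac1d}$. The polynomial
  $f=\sum_{n=1}^Ln^{-2s}\sum_k\numint[X_N](Y_{n,k})\,Y_{n,k}$ satisfies
  $\xctint(f)=0$ and
  $\numint[X_N](f)=\|f\|_{\mathbb{H}^s}^2=\sum_{n=1}^Ln^{-2s}W_n$. Inserting it
  into \eqref{eq:qmc} and letting $L\to\infty$, we obtain
  \begin{equation}\label{eq:weyl}
    \sum_{n=1}^\infty n^{-2s}W_n\leq c^2h^{2s}.
  \end{equation}
  By \eqref{eq:moments} this says that
  $\int_0^\infty v^{2s-1}u(v)\,\dd v\leq Bh^{2s}$ with $B=\Gamma(2s)c^2$. We
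  use in turn the monotonicity of $u$, Lemma~\ref{lem:harnack}, and the
  assumption $2s\geq d+1$:
  \begin{align*}
    u(h)&\leq2s\,h^{-2s}\int_0^hv^{2s-1}u(v)\,\dd v\leq2sB,\\
    \int_0^hv^du(v)\,\dd v&\leq2h^{d+1}\bigl(1+u(h)\bigr)\leq(2+4sB)\,h^{d+1},\\
    \int_h^\infty v^du(v)\,\dd v&\leq h^{d+1-2s}\int_h^\infty v^{2s-1}u(v)\,\dd v
    \leq B\,h^{d+1}.
  \end{align*}
  Thus \eqref{eq:V-u} gives $V(X_N,\phi)\ll N^2(\sin\phi)^{d-1}h^{d+1}$, which
  is \eqref{eq:main}. The three regimes follow from this bound alone.

  {\bf (i) Large caps:} We have $V(X_N,\phi)\ll N^{1-\frac1d}=o(N)$.

  {\bf (ii) Small caps:} If $\phi_N\to0$, then
  $(\sin\phi_N)^d\asymp\sigma_{\phi_N}$. Hence
  $V(X_N,\phi_N)\ll(N\sigma_{\phi_N})^{1-\frac1d}$, and this is
  $o(N\sigma_{\phi_N})$ when $N\sigma_{\phi_N}\to\infty$.

  {\bf (iii) Threshold order:} From $\sin\phi\leq\phi$ we get
  $V(X_N,tN^{-\frac1d})\ll t^{d-1}$ as soon as $tN^{-\frac1d}<\pi$, with a
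  constant independent of $t$ and $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:designs}]
  Choose $h$ so that $e^{Th}=2^{d+2}$. Only terms with $n>T$ occur in
  \eqref{eq:u}, so $u(v)\leq e^{-T(v-h)}u(h)$ for $v\geq h$.
  Lemma~\ref{lem:harnack}, applied to the pair $h\leq2h$, gives
  \begin{equation*}
    u(h)\leq2^{d+1}\bigl(1+u(2h)\bigr)\leq2^{d+1}+\tfrac12u(h),
  \end{equation*}
  whence $u(h)\leq2^{d+2}$. Using the lemma once more on $(0,h]$, we find
  \begin{equation*}
    \int_0^\infty v^du(v)\,\dd v
    \leq2h^{d+1}\bigl(1+u(h)\bigr)+e^{Th}u(h)\int_0^\infty v^de^{-Tv}\,\dd v
    \ll T^{-d-1}.
  \end{equation*}
  Now \eqref{eq:V-u} yields \eqref{eq:main}, and (i)--(iii) apply.
\end{proof}

\begin{remark}
  The condition $s\geq\frac{d+1}2$ can be dropped in the first two regimes. If
  $\frac d2<s\leq\frac{d+1}2$, then Lemma~\ref{lem:cap} implies
  $a_n(\phi)^2\ll(\sin\phi)^{2d-2s}n^{-2s}$. The derivation of \eqref{eq:weyl}
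  is valid for such $s$, and \eqref{eq:parseval} gives
  \begin{equation*}
    V(X_N,\phi)\ll\bigl(N(\sin\phi)^d\bigr)^{2-\frac{2s}d}.
  \end{equation*}
  The exponent is less than $1$, so steps (i) and (ii) go through. Hence every
  QMC design sequence, for any $s>\frac d2$, is hyperuniform for large and for
  small caps.
\end{remark}

\begin{remark}
  For $\frac d2<\tau<\frac d2+1$, the $N$-point sets maximising
  $\sum_{i,j}|\bx_i-\bx_j|^{2\tau-d}$ form a QMC design sequence for
  $\mathbb{H}^\tau(\Sd)$ \cite[Thm.~14]{BSSW}. They are therefore hyperuniform
  for large and small caps throughout this range, and at threshold order if
  $\tau\geq\frac{d+1}2$ (cf.\ \cite[Cor.~1]{BGK}). We make no claim about the
  threshold regime for smaller $\tau$.
\end{remark}

\end{document}
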